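\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Pro}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dist}{\operatorname{dist}}

\title{A short proof of the equivalence between uniform large deviations principles and uniform Laplace principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Salins proved that the uniform large deviations principle of Freidlin and Wentzell is equivalent to the equicontinuous uniform Laplace principle. We give a short proof of this theorem. One integral estimate puts the Laplace functional in the same variational form as its limit. The probabilities and the rate function then play symmetric roles, and a single argument about neighborhoods of sets gives both the upper and the lower bound. The proof works in any metric space and uses no regularity of the rate functions. Salins's two other equivalence theorems, which require compactness, are derived as consequences.
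\end{abstract}

\section{Introduction}

A large deviations principle for random elements $X^\e$ of a metric space $(\cE,\rho)$ can be stated in terms of probabilities or in terms of expectations. The first form says that $-a(\e)\log\Pro(X^\e\in B)$ is approximately the infimum of a rate function $I$ over $B$. The second form, the Laplace principle, says that
\[
-a(\e)\log\E\exp\left(-\frac{h(X^\e)}{a(\e)}\right)\longrightarrow\inf_{\varphi\in\cE}\{h(\varphi)+I(\varphi)\}
\]
for bounded continuous $h$. Theorems of Varadhan and Bryc allow one to pass between the two \cite{dz,de}.

In exit problems the random elements also depend on a starting point $x$, and the estimates are needed uniformly in $x$. The standard formulations are those of Freidlin and Wentzell \cite{fw} (FWULDP), those of Dembo and Zeitouni \cite{dz} (DZULDP), and the uniform Laplace principle of Dupuis and Ellis \cite{de} (ULP). Salins \cite{salins} showed that they differ in general and agree under compactness assumptions. He also introduced the equicontinuous uniform Laplace principle (EULP) and proved that it is always equivalent to the FWULDP. This theorem makes the variational method of \cite{bdm} available for noncompact sets of initial conditions. Recent uses include \cite{bfz,qiao}. We know of no proof other than the original one.

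The proof in \cite{salins} treats four implications separately, an upper and a lower bound in each direction. Two of them use two different families of test functions. The third selects approximate minimizers of $h+I_x$, and the fourth cuts $\cE$ into shells between neighborhoods of successive level sets. The last two also rely on auxiliary lemmas about rate functions.

Our proof starts from the set function $R(B)=-a(\e)\log\Pro(X^\e_x\in B)$. Up to an error that depends only on $a(\e)$ and a bound for $h$, the Laplace functional equals
\[
\inf_B\Big\{\sup_B h+R(B)\Big\}.
\]
The same expression with $\inf_B I_x$ in place of $R(B)$ is exactly $\inf(h+I_x)$. The EULP therefore compares two set functions through one and the same formula. The FWULDP is also a symmetric comparison of these set functions: each, evaluated on a neighborhood of $B$, is essentially bounded by the other evaluated on $B$. Because of this symmetry, each direction of the theorem needs only one argument. No partition of the space, choice of minimizers, or lemma about rate functions is needed.

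The ingredients have precedents. The infimum above is a logarithmic form of Shilkret's maxitive integral \cite{shilkret,cattaneo}. The closest work is that of Kupper and Zapata \cite{kz}. They identify the limiting Laplace functional of a single sequence with such an integral and recover the non-uniform equivalence from it. We use the integral before passing to the limit, with an error bound that is the usual comparison of the $L^p$ and weak $L^p$ norms of $e^{-h}$ for $p=1/a(\e)$. Lemma \ref{lem:sym} imitates the classical comparison of the Prokhorov and bounded Lipschitz metrics \cite[Chapter 11]{dudley}, which likewise needs no tightness (see also \cite{dr}). Metrics of this kind for ordinary large deviations appear in Jiang and O'Brien \cite{jo} and Puhalskii \cite{puhalskii}. Lipshutz \cite{lipshutz} used enlarged sets in a uniform principle which, as shown in \cite{salins}, is not equivalent to the FWULDP. Our contribution is the symmetric restatement of the two uniform principles and the resulting proof.

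Section \ref{S:results} contains the definitions and statements. The main theorem is proved in full in Section \ref{S:EULP}. Sections \ref{S:ULP} and \ref{S:DZ} deduce the equivalences with the ULP and the DZULDP. We do not revisit the counterexamples in \cite{salins} or its results on functionals of Wiener processes.

\section{Assumptions and main results}\label{S:results}

Let $(\cE,\rho)$ be a metric space, $\cE_0$ a set, and $\mathscr{A}$ a collection of subsets of $\cE_0$. For $\e>0$ and $x\in\cE_0$, let $X^\e_x$ be a Borel random element of $\cE$ and let $I_x:\cE\to[0,+\infty]$ be a function. The speed $a(\e)$ is positive and tends to $0$ with $\e$. We write
\[
\Phi_x(s)=\{\varphi: I_x(\varphi)\le s\},\qquad I_x(B)=\inf_{\varphi\in B}I_x(\varphi),\qquad \dist(\psi,B)=\inf_{\varphi\in B}\rho(\psi,\varphi),
\]
with $\inf\emptyset=+\infty$ and $\log 0=-\infty$.

\begin{definition}[FWULDP]\label{def:fw}
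The FWULDP holds if, for all $A\in\mathscr{A}$ and $s_0,\delta>0$,
\begin{align*}
&\liminf_{\e\to0}\ \inf_{x\in A}\ \inf_{\varphi\in\Phi_x(s_0)}\big(a(\e)\log\Pro(\rho(X^\e_x,\varphi)<\delta)+I_x(\varphi)\big)\ge0,\\
&\limsup_{\e\to0}\ \sup_{x\in A}\ \sup_{s\in[0,s_0]}\big(a(\e)\log\Pro(\dist(X^\e_x,\Phi_x(s))\ge\delta)+s\big)\le0.
\end{align*}
\end{definition}

As in \cite{salins}, equicontinuity is meant in the uniform sense. A family $L$ of real functions on $\cE$ is \emph{equicontinuous} if for each $\eta>0$ there is $\delta>0$ such that $|h(\varphi)-h(\psi)|\le\eta$ whenever $h\in L$ and $\rho(\varphi,\psi)<\delta$. It is \emph{equibounded} if $\sup_{h\in L}\sup_{\cE}|h|<\infty$.

\begin{definition}[EULP]\label{def:eulp}
The EULP holds if, for all $A\in\mathscr{A}$ and all equibounded, equicontinuous families $L$,
\begin{equation}\label{eq:eulp}
\lim_{\e\to0}\sup_{x\in A}\sup_{h\in L}\left|a(\e)\log\E\exp\left(-\frac{h(X^\e_x)}{a(\e)}\right)+\inf_{\varphi\in\cE}\{h(\varphi)+I_x(\varphi)\}\right|=0.
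\end{equation}
\end{definition}

The main theorem is Theorem 2.9 of \cite{salins}, in the numbering of the 2017 preprint.

\begin{theorem}\label{thm:main}
The FWULDP holds if and only if the EULP holds.
\end{theorem}

In \cite{salins} the space is Polish and each $I_x$ is lower semicontinuous. Neither property is used in our proof of Theorem \ref{thm:main}.

The next two definitions and assumptions are needed only for the companion results, Theorems 2.5 and 2.7 of \cite{salins}.

\begin{definition}[ULP]
The ULP holds if \eqref{eq:eulp} is true whenever $A\in\mathscr{A}$ and $L$ consists of one bounded continuous function.
\end{definition}

\begin{assumption}\label{as:precompact}
For all $A\in\mathscr{A}$ and $s\ge0$, the set $\bigcup_{x\in A}\Phi_x(s)$ has compact closure.
\end{assumption}

\begin{theorem}\label{thm:ulp}
If Assumption \ref{as:precompact} is satisfied, then the FWULDP holds if and only if the ULP holds.
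\end{theorem}

\begin{definition}[DZULDP]
The DZULDP holds if, for all $A\in\mathscr{A}$, open $G\subset\cE$ and closed $F\subset\cE$,
\begin{align*}
\liminf_{\e\to0}\inf_{x\in A}a(\e)\log\Pro(X^\e_x\in G)&\ge-\sup_{x\in A}I_x(G),\\
\limsup_{\e\to0}\sup_{x\in A}a(\e)\log\Pro(X^\e_x\in F)&\le-\inf_{x\in A}I_x(F).
\end{align*}
\end{definition}

\begin{assumption}\label{as:hausdorff}
The space $\cE_0$ is Polish and $\mathscr{A}$ consists of all its compact subsets. For each $s\ge0$, the sets $\Phi_x(s)$ are compact and depend continuously on $x$ in the Hausdorff metric.
\end{assumption}

\begin{theorem}\label{thm:dz}
If Assumption \ref{as:hausdorff} is satisfied, then the FWULDP holds if and only if the DZULDP holds.
\end{theorem}

\section{Equivalence of the FWULDP and the EULP -- Proof of Theorem \ref{thm:main}}\label{S:EULP}

Fix $A\in\mathscr{A}$. We say that a statement holds \emph{eventually} if there is $\e_0>0$ such that it holds for all $\e<\e_0$ and all $x\in A$. We drop $\e$ and $x$ from $a(\e)$, $X^\e_x$, $I_x$ and $\Phi_x$, and for Borel $B\subset\cE$ we put
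\[
R(B)=-a\log\Pro(X\in B),\qquad B^\delta=\{\psi:\dist(\psi,B)<\delta\}.
\]
Both $R$ and $I$ are set functions with values in $[0,+\infty]$ that are nonincreasing under inclusion. For any such set function $Q$ and any bounded continuous $h\ge0$, define
\[
Q[h]=\inf_B\Big\{\sup_B h+Q(B)\Big\},
\]
where $B$ ranges over the nonempty Borel sets. Here $I[h]=\inf_{\cE}(h+I)$, because $\sup_Bh+I(B)\ge\inf_B(h+I)$ with equality for singletons.

\begin{lemma}\label{lem:laplace}
If $h:\cE\to[0,m]$ is continuous, then
\[
R[h]-a\log(1+m/a)\le-a\log\E e^{-h(X)/a}\le R[h]\le m.
\]
\end{lemma}

\begin{proof}
The choice $B=\cE$ gives $R[h]\le m$. Restricting the expectation to $\{X\in B\}$ gives $-a\log\E e^{-h(X)/a}\le\sup_Bh+R(B)$, which proves the middle inequality. The choice $B=\{h\le t\}$ gives $\Pro(h(X)\le t)\le e^{(t-R[h])/a}$, and so
\[
\E e^{-h(X)/a}=e^{-m/a}+\frac1a\int_0^m e^{-t/a}\,\Pro(h(X)\le t)\,dt\le\Big(1+\frac ma\Big)e^{-R[h]/a}.\qedhere
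\]
\end{proof}

The error $a\log(1+m/a)$ tends to $0$, and adding a constant to $h$ does not affect \eqref{eq:eulp}. Hence the EULP over $A$ is equivalent to the following statement.
\begin{enumerate}
\item[(E)] For all $m,\eta>0$ and every equicontinuous family $L$ of functions $\cE\to[0,m]$, eventually
\[
|R[h]-I[h]|\le\eta\quad\text{for all }h\in L.
\]
\end{enumerate}
The FWULDP can also be written symmetrically in $R$ and $I$, as a condition of Prokhorov type.
\begin{enumerate}
\item[(P)] For all $M,\delta,\eta>0$, eventually every nonempty Borel set $B$ satisfies
\[
\min\{M,R(B^\delta)\}\le I(B)+\eta\quad\text{and}\quad\min\{M,I(B^\delta)\}\le R(B)+\eta.
\]
\end{enumerate}

\begin{lemma}\label{lem:fw}
The FWULDP over $A$ is equivalent to \textup{(P)}.
\end{lemma}

\begin{proof}
Let $F_s=\{\psi:\dist(\psi,\Phi(s))\ge\delta\}$. Definition \ref{def:fw} says that for all $s_0,\delta,\eta>0$, eventually
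\begin{equation}\label{eq:fw}
R(\{\varphi\}^\delta)\le I(\varphi)+\eta\ \text{ for }\varphi\in\Phi(s_0),\qquad s\le R(F_s)+\eta\ \text{ for }s\in[0,s_0].
\end{equation}
Note that $B\subset F_s$ if and only if $I>s$ everywhere on $B^\delta$.

Assume \eqref{eq:fw} with $s_0=M$. Every $\varphi\in B$ satisfies $\min\{M,R(B^\delta)\}\le I(\varphi)+\eta$, since either $I(\varphi)>M$ or \eqref{eq:fw} applies to $\{\varphi\}^\delta\subset B^\delta$. Every $s$ with $0\le s<\min\{M,I(B^\delta)\}$ satisfies $s\le R(B)+\eta$, since $B\subset F_s$. Optimizing over $\varphi$ and $s$ gives (P).

Conversely, take $M>s_0+\eta$ in (P). The first inequality for $B=\{\varphi\}$ and the second for $B=F_s$ give \eqref{eq:fw}. (If $F_s$ is empty, then $R(F_s)=+\infty$.)
\end{proof}

\begin{lemma}\label{lem:sym}
\textup{(P)} and \textup{(E)} are equivalent.
\end{lemma}

\begin{proof}
Throughout, $(Q,Q')$ stands for either $(R,I)$ or $(I,R)$.

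Assume (P), and let $m,\eta,L$ be as in (E). Take $M>m+2\eta$. By equicontinuity there is $\delta>0$ such that $\sup_{B^\delta}h\le\sup_Bh+\eta$ for all $h\in L$ and all nonempty $B$. Eventually, for all such $h$ and all nonempty Borel $B$,
\[
\min\{M,Q[h]\}\le\sup_{B^\delta}h+\min\{M,Q(B^\delta)\}\le\sup_Bh+Q'(B)+2\eta.
\]
The infimum over $B$ gives $\min\{M,Q[h]\}\le Q'[h]+2\eta$. Since $R[h]+2\eta<M$, the truncation at $M$ can be dropped in both cases. Thus $|R[h]-I[h]|\le2\eta$, which proves (E).

Assume (E), and let $M,\delta,\eta>0$. As $B$ ranges over the nonempty Borel sets, the functions
\[
h_B=M\min\{1,\dist(\cdot,B)/\delta\}
\]
take values in $[0,M]$ and have the common Lipschitz constant $M/\delta$. We have $h_B=0$ on $B$, and any set not contained in $B^\delta$ has a point where $h_B=M$. The definition of $Q[\cdot]$ therefore gives
\begin{equation}\label{eq:sandwich}
\min\{M,Q(B^\delta)\}\le Q[h_B]\le Q(B),
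\end{equation}
and likewise for $Q'$. By (E), eventually every $B$ satisfies
\[
\min\{M,Q(B^\delta)\}\le Q[h_B]\le Q'[h_B]+\eta\le Q'(B)+\eta.
\]
This is (P).
\end{proof}

Lemmas \ref{lem:laplace}--\ref{lem:sym} prove Theorem \ref{thm:main}.

\section{Equivalence of the FWULDP and the ULP -- Proof of Theorem \ref{thm:ulp}}\label{S:ULP}

By Theorem \ref{thm:main} it is enough to compare the ULP with the EULP. We use bracketing, as Ranga Rao \cite{rao} did for weak convergence.

Fix $A\in\mathscr{A}$ and $m>0$, and let all test functions be continuous with values in $[0,m]$. Set $\Delta_\e(h)=\sup_{x\in A}|R[h]-I[h]|$. By Lemma \ref{lem:laplace}, the ULP asks that $\Delta_\e(h)\to0$ for each $h$. The EULP asks for this convergence uniformly on equicontinuous families.

Either principle, applied to $h=0$, gives $\inf_\cE I_x=0$ for $x\in A$. So $I[h]\le m$, and $I[h]=\inf_K(h+I)$, where $K$ is the compact closure of $\bigcup_{x\in A}\Phi_x(m+1)$. Suppose that
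\begin{equation}\label{eq:bracket}
f\le h\le g\ \text{ on }\cE,\qquad g\le f+\eta\ \text{ on }K.
\end{equation}
Then $R[f]\le R[h]\le R[g]$ and $I[f]\le I[h]\le I[g]\le I[f]+\eta$. Consequently
\begin{equation}\label{eq:Delta}
\Delta_\e(h)\le\max\{\Delta_\e(f),\Delta_\e(g)\}+\eta.
\end{equation}

Assume the EULP, and fix $h$ and $\eta>0$. The $k$-Lipschitz functions
\[
f_k=\inf_{\varphi}\{h(\varphi)+k\rho(\varphi,\cdot)\},\qquad g_k=\sup_{\varphi}\{h(\varphi)-k\rho(\varphi,\cdot)\}
\]
take values in $[0,m]$ and converge monotonically to $h$ from below and from above. By Dini's theorem they satisfy \eqref{eq:bracket} for some $k$. The EULP applies to $\{f_k,g_k\}$, so \eqref{eq:Delta} gives $\limsup_{\e\to0}\Delta_\e(h)\le\eta$.

Assume the ULP, and fix an equicontinuous family $L$ and $\eta>0$. By the Arzel\`a--Ascoli theorem, $L$ splits into finitely many classes whose members differ by at most $\eta$ on $K$. The pointwise infimum $f$ and supremum $g$ of a class are continuous on $\cE$, by equicontinuity, and they satisfy \eqref{eq:bracket} for every $h$ in the class. The ULP applies to these finitely many functions, so \eqref{eq:Delta} gives $\limsup_{\e\to0}\sup_{h\in L}\Delta_\e(h)\le\eta$.

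Since $\eta$ is arbitrary, Theorem \ref{thm:ulp} follows.

\section{Equivalence of the FWULDP and the DZULDP -- Proof of Theorem \ref{thm:dz}}\label{S:DZ}

Let Assumption \ref{as:hausdorff} hold. We restore the indices and write $R^\e_x$ for $R$. For nonincreasing set functions $Q_n$ with values in $[0,+\infty]$, write $Q_n\to I_x$ if
\[
\limsup_nQ_n(G)\le I_x(G)\ \text{ for open }G,\qquad\liminf_nQ_n(F)\ge I_x(F)\ \text{ for closed }F.
\]
The first lemma is the Varadhan--Bryc equivalence for set functions (compare \cite{kz}).

\begin{lemma}\label{lem:vb}
$Q_n\to I_x$ if and only if $Q_n[h]\to I_x[h]$ for all bounded continuous $h\ge0$.
\end{lemma}

\begin{proof}
Suppose $Q_n\to I_x$, and let $\eta>0$. For any $\varphi$, the open set $\{h<h(\varphi)+\eta\}$ shows that $\limsup_nQ_n[h]\le h(\varphi)+I_x(\varphi)+\eta$. For the opposite bound, choose $B_n$ with $\sup_{B_n}h+Q_n(B_n)\le Q_n[h]+\eta$. Pass to a subsequence along which $Q_n[h]$ tends to its lower limit and $\sup_{B_n}h$ tends to some $t$. For large $n$, $B_n$ lies in the closed set $F=\{h\le t+\eta\}$, so
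\[
\liminf_nQ_n[h]+\eta\ge t+I_x(F)\ge I_x[h]-\eta.
\]
Hence $Q_n[h]\to I_x[h]$.

Conversely, the inequalities \eqref{eq:sandwich} hold for $Q_n$ and for $I_x$. Letting $n\to\infty$ and then $M\to\infty$, we get
\[
\limsup_nQ_n(B^\delta)\le I_x(B),\qquad\liminf_nQ_n(B)\ge I_x(B^\delta).
\]
For open $G$, use the first bound with $B=\{\varphi\}$ and $B^\delta\subset G$. For closed $F$, use the second with $B=F$. If $0\le s<I_x(F)$, then the compact set $\Phi_x(s)$ is at positive distance from $F$, so $I_x(F^\delta)\ge s$ for small $\delta$.
\end{proof}

\begin{lemma}\label{lem:cont}
If $x_n\to x$, then $I_{x_n}\to I_x$. Moreover, Assumption \ref{as:precompact} holds.
\end{lemma}

\begin{proof}
By Hausdorff convergence, an open set that meets $\Phi_x(s)$ meets $\Phi_{x_n}(s)$ for large $n$. A closed set that misses the compact set $\Phi_x(s)$ misses $\Phi_{x_n}(s)$ for large $n$. This proves the first claim.

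For the second, let $\varphi_n\in\Phi_{x_n}(s)$ with $x_n\in A$. Along a subsequence $x_n\to x$, and then $\dist(\varphi_n,\Phi_x(s))\to0$. Compactness of $\Phi_x(s)$ gives a convergent subsequence of $(\varphi_n)$.
\end{proof}

By Lemma \ref{lem:cont} and Theorem \ref{thm:ulp}, it remains to show that the DZULDP and the ULP are equivalent. We check that each is equivalent to the sequential condition
\begin{equation}\label{eq:seq}
R^{\e_n}_{x_n}\to I_x\quad\text{whenever }\e_n\to0\text{ and }x_n\to x.
\end{equation}
Such criteria are standard; see \cite[Section 5.6]{dz} and \cite[Section 1.2]{de}.

If the DZULDP holds, apply it to the compact sets $\{x\}\cup\{x_n:n\ge N\}$ and let $N\to\infty$. By Lemma \ref{lem:cont} this gives \eqref{eq:seq}. If the DZULDP fails for some $A$, choose $\e_n\to0$ and $x_n\in A$ along which the offending limit is attained. A subsequence with $x_n\to x\in A$ then violates \eqref{eq:seq}.

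By the same compactness argument and Lemma \ref{lem:laplace}, the ULP says that $R^{\e_n}_{x_n}[h]-I_{x_n}[h]\to0$ for all sequences as in \eqref{eq:seq} and all bounded continuous $h\ge0$. Lemmas \ref{lem:vb} and \ref{lem:cont} give $I_{x_n}[h]\to I_x[h]$. So the ULP says that $R^{\e_n}_{x_n}[h]\to I_x[h]$, which is \eqref{eq:seq} by Lemma \ref{lem:vb}. This proves Theorem \ref{thm:dz}.

\end{document}
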